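\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\tp{^{\mathsf{T}}}
\def\la{\langle}
\def\ra{\rangle}
\def\Cox{\hfill$\Box$\medskip}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf PROPERTIES SHARED BY ALL PROJECTIONS\\ OF BROWNIAN MOTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent ABSTRACT:

An almost sure property of $k$-dimensional Brownian motion holds for almost
every $k$-dimensional projection of a Brownian motion in $\R^d$; when does it
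hold for all of them, and how large can the set of exceptions be? We show
that this is governed by Malliavin's capacities on Wiener space. For an
arbitrary property and an explicit range of exponents, the expected Bessel
$(r,p)$-capacity of the set of exceptional planes is comparable to the
$(r,p)$-capacity of the set of paths lacking the property. It follows that a
property is quasi-sure exactly when it holds for all projections from all
dimensions, and that Malliavin's two-parameter family of capacities is totally
ordered. Every set of paths therefore has a single codimension, which is the
threshold for exceptional directions and exceptional times alike.

\section{Introduction}

Let $B=(B_1,\dots,B_d)$ be a Brownian motion in $\R^d$, and fix $1\le k<d$.
The projection of $B$ on a fixed $k$-plane is a $k$-dimensional Brownian
motion, so an almost sure property of the latter holds for almost every
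projection. It need not hold for every projection. Adelman, Burdzy and
Pemantle~\cite{ABP} discovered that a three-dimensional Brownian path has
planar projections tending to infinity, and that the planes in question can
form a set of dimension two. They remarked on the likeness between this kind
of problem and the study of {\em quasi-everywhere} properties, those enjoyed
by all cross sections of the Brownian sheet at once. Both subjects have mostly
advanced one property at a time. The general question is:
\begin{center}
Which almost sure properties are shared by all the projections of $B$?
\end{center}

In this paper we turn the likeness into a theorem valid for every property.
Let $A$ be the set of $k$-dimensional paths lacking the property, and let
$\EE_A$ be the random set of planes on which the projection of $B$ belongs to
$A$. It is a subset of the Grassmannian, a manifold of dimension $D=k(d-k)$.
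Our main result, Theorem~\ref{th main}, is a formula of Crofton type:
\begin{equation}\label{eq crofton}
\E\,\Capa_{r,p}(\EE_A)\;\asymp\;C_{r,p}(A)
\qquad\mbox{whenever } r\max\Big(p,\frac{p}{p-1}\Big)<d-k .
\end{equation}
On the left is the classical Bessel capacity and on the right is Malliavin's
capacity on Wiener space. The constants do not depend on $A$.

The formula is useful in both directions. It expresses every Malliavin
capacity as an average of finite-dimensional ones. We deduce that there is a
single number $\codim A\in[0,\infty]$ such that $C_{r,p}(A)$ vanishes for
$rp<\codim A$ and is positive for $rp>\codim A$. In the other direction,
exceptional projections exist with positive probability and have dimension
$D-\codim A$ when $\codim A<d-k$, and there are none when $\codim A>D$. The
same number decides whether $A$ is met by any Gaussian family of linear
combinations of Brownian motions. For instance, for every symmetric property
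of linear Brownian motion, the dimension of the set of exceptional directions
in $\R^3$ is exactly twice that of the set of exceptional cross sections of
the sheet. (Dimensions of random sets are essential suprema here.)

\medskip
{\em Remarks:}

\noindent 1. For $k=1$ the thresholds $d-k$ and $D$ coincide. For $k\ge2$
there is an interval between them, which is $[1,2]$ for planar projections
from $\R^3$. We do not decide which properties in this interval have
exceptional projections, and Proposition~\ref{pr sharp} shows that the
codimension cannot decide it. Its proof shows that for planes in $\R^3$ the
remaining question includes the Kakeya-type problem of recognizing the
families of lines whose union has positive volume.

\noindent 2. Quasi-everywhere properties were introduced by
Fukushima~\cite{Fu} and correspond to $C_{1,2}$. For general $(r,p)$ see
Malliavin~\cite{Mal} and Takeda~\cite{Ta}, and for a survey of individual
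properties see~\cite{Kh}. When $p=2$ and $r$ is an integer, the capacities are
related to hitting by multiparameter Ornstein--Uhlenbeck processes~\cite{So}.
Feyel and de La Pradelle~\cite{FP} cut Wiener space by finite-dimensional
planes in Cameron--Martin directions, and showed that sets of zero capacity
have small sections. Hinz and Kang~\cite{HK} carried the truncation
inequalities of nonlinear potential theory over to Wiener space. We know of no
earlier two-sided formula such as~(\ref{eq crofton}), nor of an earlier proof
that the capacities are totally ordered. The discrete counterpart of the
subject is dynamical sensitivity~\cite{BHPS,Ho}.

\noindent 3. In $\R^n$, with $p=2$ and sections by affine planes, the analogue
of~(\ref{eq crofton}) is due to Mattila~\cite{M1,M2}. The ordering of the
Euclidean capacities is due to Adams and Meyers~\cite{AM}. The constants in
those results depend on $n$, and Wiener space has neither a doubling property
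nor a Sobolev embedding into a better $L^p$. The threshold $d-k$ is analogous
to one found by Oberlin~\cite{Ob} for unions of planes.

\medskip
Before describing the argument we fix some notation.
\begin{quote}
{\bf Notation} Let $W$ be the space of continuous real paths on $[0,\infty)$
starting at $0$, with the topology of locally uniform convergence and Wiener
measure $\gamma$. The spaces $W^k$ and $W^d$ carry the product measures, and
$B$ is the generic point of $W^d$. Let $G$ be the Grassmannian of $k$-planes
in $\R^d$, with its standard metric, normalized volume $dV$, Laplacian
$\Delta$ and heat semigroup $H_t=e^{t\Delta}$. A {\em frame} of $V\in G$ is a
$d\times k$ matrix $F$ whose columns are an orthonormal basis of $V$. For
$A\subseteq W^k$ put
$$\EE_A=\{V\in G: F\tp B\in A\mbox{ for some frame $F$ of }V\}.$$
Call $A$ {\em invariant} if $\omega A=A$ for all $\omega\in O(k)$; the choice
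of frame is then immaterial. The Ornstein--Uhlenbeck semigroup on $W^k$ is
$$T_tf(x)=\int f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,\gamma^k(dy).$$
It multiplies the $n$th Wiener chaos by $e^{-nt}$. Throughout, $r>0$,
$1<p<\infty$ and $q=p/(p-1)$. Unless we say otherwise, the constants implied
by $\lesssim$ and $\asymp$ depend only on $d$, $k$ and the exponents.
Hausdorff and packing dimensions are written $\dim$ and $\dim_P$, with
$\dim\emptyset=0$.
\end{quote}

Apart from Proposition~\ref{pr sharp} and the Brownian illustrations, we use
only that $\gamma$ is a centered Gaussian measure of full support on a
separable Fr\'echet space, and the constants do not depend on that space. In
particular we are free to replace $W$ by a power of itself.

The idea behind~(\ref{eq crofton}) is that turning a plane through an angle
$\theta$ disturbs the projection about as much as running $T_t$ for time
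$\theta^2$. In $L^2$ this can be made precise one chaos at a time.
Interpolation then gives $L^q$ estimates for one pair of scales at a time, and
a dimension-free form of Wolff's inequality allows us to add up the scales
without loss.

Section~2 states the results, and proves a duality lemma and the version of
the second moment method that we need. Section~3 derives the other results
from Theorem~\ref{th main}. Section~4 reduces Theorem~\ref{th main} to four
lemmas. The two that concern semigroups are proved in Section~5, and the two
that depend on the geometry of $G$ in Section~6. For background on nonlinear
potential theory and on Wiener chaos, see~\cite{AH} and~\cite{Ja}.

\section{Main results}

When $S_t$ is one of the semigroups $T_t$ and $H_t$, write
$$U_r=\frac1{\Gamma(r/2)}\int_0^\infty t^{r/2-1}e^{-t}S_t\,dt .$$
The space on which it acts will show which semigroup is meant. The
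$(r,p)$-capacity of an open set $O$ is
$$\inf\{\|g\|_p^p:\ U_rg\ge1\mbox{ a.e.\ on }O\},$$
and that of an arbitrary set is the infimum over its open supersets. We denote
it by $C_{r,p}$ on $W^k$ and by $\Capa_{r,p}$ on $G$. Both are at most $1$. A
set $A$ is {\em slim} if $C_{r,p}(A)=0$ for all $r$ and $p$, and the property
of lying outside $A$ is then called {\em quasi-sure}. We rely on two groups of
known facts.
\begin{quote}
{\bf Fact (A):} Call a bounded monotone set function on a Polish space a
{\em Choquet capacity} if it is continuous along increasing sequences of sets
and its value at each compact set is the infimum of its values at open
supersets. Its value at an analytic set is then the supremum of its values at
compact subsets~\cite[Theorem~30.13]{Ke}. Both $C_{r,p}$ and $\Capa_{r,p}$ are
countably subadditive Choquet capacities~\cite{FK}.

{\bf Fact (B):} In charts, $\Capa_{r,p}$ is comparable to the Bessel capacity
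of $\R^D$ (see~\cite[Chapter~7]{Tr}). Hence the following hold for analytic
$E\subseteq G$; see~\cite[Sections~2.6, 5.1 and~5.5]{AH}.

(i) If $rp>D$ and $\Capa_{r,p}(E)=0$, then $E$ is empty.

(ii) Let $rp\le D$. If $\Capa_{r,p}(E)=0$ then $\dim E\le D-rp$. If
$\Capa_{r,p}(E)>0$ then $\dim E\ge D-rp$.

(iii) We have $\Capa_{r_1,p_1}(E)\lesssim\Capa_{r_2,p_2}(E)$ provided that
$r_2p_2<D$ and
\begin{equation}\label{eq order}
r_1p_1<r_2p_2,\qquad\mbox{or}\qquad r_1p_1=r_2p_2\mbox{ and }r_1\le r_2 .
\end{equation}
\end{quote}

Our principal result is:
\begin{thm}\label{th main}
Let $A\subseteq W^k$ be invariant and analytic. Then $\Capa_{r,p}(\EE_A)$ is
measurable for the completed law of $B$, and
\begin{align}
\E\,\Capa_{r,p}(\EE_A)&\lesssim C_{r,p}(A)
   &&\mbox{for all $r$ and $p$},\label{eq upper}\\
C_{r,p}(A)&\lesssim\E\,\Capa_{r,p}(\EE_A)
   &&\mbox{if }\ r\max(p,q)<d-k,\label{eq lower}\\
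C_{r,2}(A)&\lesssim\P(\EE_A\ne\emptyset)
   &&\mbox{if }\ 2r=d-k.\label{eq end}
\end{align}
\end{thm}

Its first consequence concerns Wiener space alone.
\begin{thm}\label{th order}
If~(\ref{eq order}) holds, then $C_{r_1,p_1}(A)\le K\,C_{r_2,p_2}(A)$ for
every set $A\subseteq W^k$, where $K$ depends only on the four exponents.
\end{thm}
Thus there is a unique $\codim A\in[0,\infty]$ such that
\begin{equation}\label{eq codim}
C_{r,p}(A)=0\ \mbox{ if }rp<\codim A,\qquad
C_{r,p}(A)>0\ \mbox{ if }rp>\codim A .
\end{equation}
In particular, slim sets are recognized by the capacities $C_{r,2}$ alone, and
also by the capacities $C_{1,p}$ alone. Our answer to the question of the
introduction is:
\begin{thm}\label{th proj}
Let $A\subseteq W^k$ be invariant and analytic, and let $\alpha=\codim A$.

(i) If $\alpha>D$ then $\EE_A=\emptyset$ a.s. If $\alpha\le D$ then
$\dim\EE_A\le D-\alpha$ a.s.

(ii) If $\alpha<d-k$ then $\|\dim\EE_A\|_\infty=D-\alpha$.

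(iii) $A$ is slim if and only if, for every $d>k$, almost surely
$\EE_A=\emptyset$.

(iv) For $d\ge k+3$, we have $C_{1,2}(A)=0$ if and only if
$\Capa_{1,2}(\EE_A)=0$ a.s. For $d=k+2$, if $\EE_A=\emptyset$ a.s.\ then
$C_{1,2}(A)=0$.
\end{thm}
By~(iv), a property holds quasi-everywhere exactly when its exceptional planes
in $\R^{k+3}$ almost surely form a polar set in the classical sense.

The codimension is also the threshold for other families. Let
$B^{(1)},B^{(2)},\dots$ be independent with law $\gamma^k$. Let $\Theta$ be a
compact subset of the unit sphere of $\ell^2$ with finite upper box dimension,
and put $X_a=\sum_ia_iB^{(i)}$ for $a\in\Theta$. By Kolmogorov's criterion we
may take $a\mapsto X_a$ to be continuous.
\begin{thm}\label{th family}
Let $A\subseteq W^k$ be analytic. The probability that $X_a\in A$ for some
$a\in\Theta$ is positive if $\dim\Theta>\codim A$, and is zero if
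$\dim_P\Theta<\codim A$.
\end{thm}

One such family is the stationary process $(X_t)$ with semigroup $T_t$, whose
values are the rescaled cross sections of the Brownian sheet. Let
$\TT_A=\{t\in[0,1]:X_t\in A\}$.
\begin{cor}\label{cor times}
For analytic $A$ we have $\|\dim\TT_A\|_\infty=(1-\frac12\codim A)^+$. If $A$
is also invariant and $d=3$, then
$$\|\dim\EE_A\|_\infty=2\,\|\dim\TT_A\|_\infty$$
always when $k=1$, and whenever the right side exceeds $1$ when $k=2$.
\end{cor}

Neither threshold in Theorem~\ref{th proj} can be moved:
\begin{pr}\label{pr sharp}
For each $\alpha\in[d-k,D]$ there are invariant Borel sets $A$ and $A'$ of
codimension $\alpha$ such that almost surely $\EE_A=\emptyset$ and
$\EE_{A'}\ne\emptyset$.
\end{pr}

\noindent{\em Remarks on the hypotheses:} Invariance says that the property
makes sense for a path in a $k$-plane with no preferred basis. For $k=1$ it is
no real restriction, since $A$ and $A\cup(-A)$ have comparable capacities. By
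Proposition~\ref{pr sharp}, inequality~(\ref{eq lower}) fails when $rp>d-k$.
Its range is therefore optimal for $p\ge2$, apart from the endpoint. We make
no such claim for $p<2$. The essential suprema are needed because no zero-one
law is assumed. If $A$ is preserved by Brownian scaling, then ergodicity of
scaling makes the dimensions almost surely constant.

\medskip
As an illustration, let $A$ be the set of planar paths tending to infinity. By
Theorem~2.4 of~\cite{ABP}, the axes of the thorns of width $\sqrt z$ avoided
by Brownian motion in $\R^3$ form, with positive probability, a set of
dimension $2$. The projection along such an axis lies in $A$. So
Theorem~\ref{th proj}(i) forces $\codim A=0$. With no further estimate we
learn that every $C_{r,p}(A)$ is positive, that the transient planar
projections from $\R^d$ have dimension $2(d-2)$, and that $\dim\TT_A=1$.
Hoffman~\cite{Ho} proved the random walk analogue of the last statement
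directly.

We end this section with two tools.
\begin{lem}[duality]\label{lem dual}
On either $W^k$ or $G$, the $(r,p)$-capacity of a nonempty open set $O$ equals
$\sigma^p$, where $\sigma$ is the supremum of $\int h\,/\,\|U_rh\|_q$ over
nonzero $h\in L^q$ that are nonnegative and vanish off $O$.
\end{lem}

\noindent{\sc Proof:} This is the usual minimax argument
(compare~\cite[Section~2.5]{AH}). If $U_rg\ge1$ a.e.\ on $O$, then
$\int h\le\la U_rh,g\ra\le\|U_rh\|_q\|g\|_p$. So the capacity is at least
$\sigma^p$. Conversely, the set
$$\{U_rg-u:\ \|g\|_p\le\sigma,\ u\in L^p,\ u\ge0\mbox{ a.e.\ on }O\}$$
is convex and closed in $L^p$, being the sum of a weakly compact convex set
and a closed convex cone. We must show that it contains the constant $1$. If
not, some $h\in L^q$ separates it strictly from $1$. Then $\la h,u\ra$ is
bounded below on the cone of all admissible $u$, so $h\ge0$ and $h$ vanishes
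off $O$. Moreover $\int h>\sigma\|U_rh\|_q$, contrary to the definition of
$\sigma$. \Cox

\begin{lem}[second moment method]\label{lem 2mm}
Let $a\mapsto X_a$ be a random continuous map from a compact metric space to
$W^k$, each $X_a$ having law $\gamma^k$. Suppose that for some probability
measure $\nu$ and all nonnegative $h\in L^2$,
$$\E\Big(\int h(X_a)\,\nu(da)\Big)^2\le K\|U_rh\|_2^2 .$$
Then $\P(X_a\in A\mbox{ for some }a)\ge C_{r,2}(A)/K$ for every analytic $A$.
\end{lem}

\noindent{\sc Proof:} Suppose first that $A$ is open, and let $h\ge0$ vanish
off $A$. The variable $\int h(X_a)\,\nu(da)$ has mean $\int h$ and is zero
unless $A$ is hit. By Cauchy--Schwarz the hitting probability is at least
$(\int h)^2/(K\|U_rh\|_2^2)$, and Lemma~\ref{lem dual} applies. The range of
$X$ is compact, so it meets a compact set if it meets all its
$1/n$-neighborhoods. This gives the result for compact $A$, and Fact~(A)
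gives it for analytic $A$. \Cox

\section{Consequences of Theorem~\ref{th main}}

\noindent{\sc Proof of Theorem}~\ref{th order}: Replacing $W$ by $W^k$, we may
assume that $k=1$. We may also assume that $A$ is open. Choose $d$ so large
that both pairs of exponents satisfy the condition in~(\ref{eq lower}). Then
$r_2p_2<d-1=D$. Put $A'=A\cup(-A)$. By Theorem~\ref{th main} and
Fact~(B)(iii),
$$C_{r_1,p_1}(A)\le C_{r_1,p_1}(A')\lesssim\E\,\Capa_{r_1,p_1}(\EE_{A'})
\lesssim\E\,\Capa_{r_2,p_2}(\EE_{A'})\lesssim C_{r_2,p_2}(A'),$$
and the last quantity is at most $2C_{r_2,p_2}(A)$. \Cox

\noindent{\sc Proof of Theorem}~\ref{th proj}: If $2r<\alpha$, then
$\Capa_{r,2}(\EE_A)=0$ a.s.\ by~(\ref{eq codim}) and~(\ref{eq upper}). Letting
$2r\uparrow\alpha$ along a sequence and using Fact~(B) gives~(i); there is
nothing to prove when $\alpha=0$. If $\alpha<2r<d-k$, then~(\ref{eq lower})
shows that $\Capa_{r,2}(\EE_A)>0$ with positive probability, and on that event
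$\dim\EE_A\ge D-2r$. Together with~(i) this proves~(ii).

A slim set has $\alpha=\infty$, so $\EE_A$ is a.s.\ empty by~(i). Conversely,
if $\EE_A$ is a.s.\ empty for every $d$, then~(\ref{eq end}) gives
$\alpha\ge d-k$ for every $d$, and $A$ is slim by~(\ref{eq codim}). This
is~(iii). Part~(iv) is Theorem~\ref{th main} with $r=1$ and $p=2$. \Cox

\noindent{\sc Proof of Theorem}~\ref{th family}: In this proof constants may
depend on $\Theta$ and on the subsets of it that we choose. Suppose that
$\codim A<\beta<\dim\Theta$. By Frostman's lemma~\cite[Theorem~8.17]{M3} there
is a probability measure $\nu$, on a subset of $\Theta$ of diameter at most
$1$, giving mass $\lesssim\rho^\beta$ to each ball of radius $\rho$. Hence
$$\iint\la a,b\ra^n\,\nu(da)\,\nu(db)\le
\iint e^{-n|a-b|^2/2}\,\nu(da)\,\nu(db)\lesssim(1+n)^{-\beta/2}.$$
If $h=\sum h_n$ is the chaos expansion of $h$, then
$$\E\,h(X_a)h(X_b)=\sum_n\la a,b\ra^n\|h_n\|_2^2,\qquad
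\|U_rh\|_2^2=\sum_n(1+n)^{-r}\|h_n\|_2^2 .$$
So Lemma~\ref{lem 2mm} applies with $r=\beta/2$, and $C_{\beta/2,2}(A)>0$.

Now suppose that $\dim_P\Theta<\beta'<\beta<\codim A$. Then $\Theta$ is a
countable union of sets of upper box dimension less than $\beta'$, and it is
enough to treat one such set $\Theta'$. Choose $p\ge2$ so large that
$r:=\beta/p<1$. By~(\ref{eq codim}), $C_{r,p}(A)=0$. It is this exchange of
smoothness for integrability that makes chaining possible.

We use the rotation argument of Maurey and Pisier~\cite{Pi}. Let $x,y$ be
independent with law $\gamma^k$ and put $x_s=x\cos s+y\sin s$. The pair
$(X_a,X_b)$ has the law of $(x_0,x_\theta)$, where $\theta\lesssim|a-b|$ is
the angle between $a$ and $b$. The derivative $x_s'$ is an independent copy of
$x_s$. So for a smooth cylinder function $f$, given $x_s$, the derivative of
$f(x_s)$ is centered normal with variance $|\nabla f(x_s)|^2$, where $\nabla$
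is the Cameron--Martin gradient. It follows that
$$\|f(X_a)-f(X_b)\|_p\lesssim|a-b|\,\|\nabla f\|_p .$$
Differentiating the formula for $T_t$ and using Cauchy--Schwarz gives
$|\nabla T_tg|^2\le(2t)^{-1}T_t(g^2)$. Since $p\ge2$, we obtain by density,
for every $g\in L^p$,
$$\|T_tg(X_a)-T_tg(X_b)\|_p\lesssim\min\big(1,t^{-1/2}|a-b|\big)\,\|g\|_p .$$
Integrating in $t$ and using $r<1$, we see that $f=U_rg$ satisfies
$$\|f(X_a)-f(X_b)\|_p\lesssim|a-b|^r\|g\|_p .$$

Let $N_0\subseteq N_1\subseteq\cdots$ be such that $N_j$ is a maximal
$2^{-j}$-separated subset of $\Theta'$, and let $N$ be their union. Then
$\#N_j\lesssim2^{j\beta'}$. Joining each point of $N_j$ to a nearest point of
$N_{j-1}$ gives
$$\Big\|\sup_{a\in N}|f(X_a)|\Big\|_p\lesssim
\sum_{j\ge0}2^{j\beta'/p}\,2^{-jr}\|g\|_p\lesssim\|g\|_p .$$
Suppose that $f\ge1$ a.e.\ on an open set $O\supseteq A$. If $X_a\in O$ for
some $a\in\Theta'$, then by continuity this happens for some $a$ in the
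countable set $N$. Outside a null event the supremum above is then at least
$1$. So $O$ is hit with probability $\lesssim C_{r,p}(O)$, which can be made
arbitrarily small. \Cox

\noindent{\sc Proof of Corollary}~\ref{cor times}: We can write $X_t=X_{a(t)}$
with $\la a(s),a(t)\ra=e^{-|s-t|}$. Since $|a(s)-a(t)|\asymp|s-t|^{1/2}$ on
$[0,1]$, the map $a$ doubles Hausdorff and packing dimensions. For
$0<\beta<1$, let $\Xi$ be dyadic fractal percolation on $[0,1]$ with retention
probability $2^{-\beta}$, independent of $X$. When $\Xi$ is nonempty, both its
dimensions are a.s.\ equal to $1-\beta$. It meets a given analytic set with
positive probability if that set has dimension greater than $\beta$, and with
probability zero if it has dimension less than $\beta$; see
Hawkes~\cite{Ha} and Peres~\cite{Pe}.

By Theorem~\ref{th family}, applied conditionally on $\Xi$, the probability
that $\TT_A$ meets $\Xi$ is positive if $2-2\beta>\codim A$ and zero if
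$2-2\beta<\codim A$. Now condition on $X$ instead. We get
$\|\dim\TT_A\|_\infty\ge\beta$ in the first case and
$\|\dim\TT_A\|_\infty\le\beta$ in the second. This proves the first assertion.
The second follows from Theorem~\ref{th proj}(i) and~(ii) with $D=2$. \Cox

\noindent{\sc Proof of Proposition}~\ref{pr sharp}: We first compute the
codimension of a cylinder set. Let $Y:W^k\to\R^N$ be a continuous linear map
with standard normal law, and let $M=-M$ be a nonempty Borel subset of $\R^N$.
We claim that
\begin{equation}\label{eq cylinder}
\codim\{Y\in M\}=N-\dim M .
\end{equation}
Apply Theorem~\ref{th proj} with $W^k$ in place of $W$, to lines in
$\R^{N+1}$, so that both thresholds equal $N$. The exceptional lines are
spanned by the unit vectors $v$ with $\Gamma v\in M$, where $\Gamma$ is a
standard Gaussian $N\times(N+1)$ matrix. Almost surely $\Gamma$ maps each of
two open hemispheres diffeomorphically onto the interior of a solid ellipsoid,
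and their equator onto its boundary. The ellipsoid contains any given ball
with positive probability. So exceptional lines exist with positive
probability, and the essential supremum of their dimension is $\dim M$.
Parts~(i) and~(ii) of the theorem now give~(\ref{eq cylinder}).

Let $Y(x)$ be the matrix with rows $x(i)-x(i-1)$, $1\le i\le d+1$. For a
nonempty Borel family $\LL$ of $k$-planes in $\R^{d+1}$, let $A(\LL)$ be the
set of $x\in W^k$ such that the column space of $Y(x)$ belongs to $\LL$. This
set is invariant. The corresponding set of matrices is locally the product of
$\LL$ and an open subset of $\R^{k^2}$, so by~(\ref{eq cylinder}),
$$\codim A(\LL)=k(d+1-k)-\dim\LL .$$
The column space of $Y(B)$ is a.s.\ a hyperplane $\xi^\perp$, with $\xi$
uniform on the sphere. Since $Y(F\tp B)=Y(B)F$, the set $\EE_{A(\LL)}$ is
nonempty exactly when $\xi^\perp$ contains a member of $\LL$, that is, when
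\begin{equation}\label{eq kakeya}
\xi\in\bigcup_{L\in\LL}L^\perp .
\end{equation}
(For $d=3$ and $k=2$ this is an arbitrary Borel family of lines in projective
$3$-space, which explains Remark~1.)

Take a compact set $\Lambda\subseteq\R$ of measure zero and dimension one. Let
$\LL_0$ consist of the planes containing $e_1+\lambda e_2$ for some
$\lambda\in\Lambda$. For this family~(\ref{eq kakeya}) requires
$\xi_1+\lambda\xi_2=0$ with $\lambda\in\Lambda$, which has probability zero.
The members of $\LL_0$ not containing $e_2$ form locally the product of
$\Lambda$ with a manifold of dimension $(k-1)(d+1-k)$. Hence
$$\dim\LL_0\ge1+(k-1)(d+1-k)=k(d+1-k)-(d-k),$$
and $\LL_0$ has a Borel subfamily $\LL$ of dimension $k(d+1-k)-\alpha\ge k$.
Take $A=A(\LL)$.

Finally, let $\LL_1$ consist of the $k$-planes inside a fixed $(k+1)$-plane.
It has dimension $k$, and every hyperplane contains one of its members. Take
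$A'=A(\LL\cup\LL_1)$. \Cox

\section{Capacity of the set of exceptional planes}

What is left is the proof of Theorem~\ref{th main}. We state four lemmas and
deduce the theorem from them.

From now on $H_t$ and $\Delta$ also act on functions on the probability space
$W^d\times G$, through the second variable. For a function $f$ on $W^k$ put
$$\bar f(x)=\int_{O(k)}f(\omega x)\,d\omega,\qquad
Rf(B,V)=\bar f(F\tp B),$$
where $F$ is any frame of $V$. Each $F\tp B$ has law $\gamma^k$. So $R$ and
its adjoint $R^*$ preserve positivity, constants and integrals, and are
contractions on every Lebesgue space. By Lemma~\ref{lem dual}, our task is to
show that $R$ and $R^*$ increase the quantity $\|U_rh\|_q$, for $h\ge0$, by at
most a constant factor.

Let $t_j=2^{-j}$ and $a_j=2^{-jr/2}$. With $S_t$ denoting either $T_t$ on
$W^k$ or $H_t$ on $W^d\times G$, define
$$[h]=\Big(\sum_{j\ge0}a_j^q\,\|S_{t_j}h\|_q^q\Big)^{1/q},$$
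which is finite for $h\in L^q$.

\begin{lem}\label{lem wolff}
For nonnegative $h\in L^q$ we have $\|U_rh\|_q\asymp[h]$.
\end{lem}

The next two lemmas say that if $f$ lies in the $n$th chaos, then $Rf$
oscillates on $G$ at the scale $n^{-1/2}$.

\begin{lem}\label{lem smooth}
If $f$ lies in the $n$th chaos and $m\ge1$ is an integer, then
$\|\Delta^mRf\|_2\lesssim n^m\|f\|_2$, with a constant that may depend on $m$.
\end{lem}

\begin{lem}\label{lem decay}
If $f$ lies in the $n$th chaos and $0<s\le1$, then
$$\la H_sRf,Rf\ra\lesssim(1+sn)^{-(d-k)/2}\|f\|_2^2 .$$
\end{lem}

For such an $f$, the function $Rf$ lies in the tensor product of the $n$th
chaos of $B$ with $L^2(G)$. These subspaces are orthogonal for different $n$,
and are preserved by functions of $\Delta$. Estimates in $L^2$ may therefore
be proved one chaos at a time.

\begin{lem}\label{lem transfer}
For $\eta\in L^q(W^d\times G)$ we have $[R^*\eta]\lesssim[\eta]$. If
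$r\max(p,q)<d-k$, then also $[Rh]\lesssim[h]$ for $h\in L^q(W^k)$.
\end{lem}

\noindent{\sc Proof of Theorem}~\ref{th main}: We begin with~(\ref{eq end}).
Apply Lemma~\ref{lem 2mm} to the map $F\mapsto F\tp B$, with $\nu$ uniform on
all frames. Then $\int h(F\tp B)\,\nu(dF)=\int_GRh\,dV$. The operator $H_1$ is
positive semidefinite and fixes constants, so by Lemma~\ref{lem decay},
$$\E\Big(\int_GRh\,dV\Big)^2\le\la H_1Rh,Rh\ra
\lesssim\sum_n(1+n)^{-(d-k)/2}\|h_n\|_2^2=\|U_{(d-k)/2}\,h\|_2^2 .$$
This proves~(\ref{eq end}).

Next let $O$ be a nonempty invariant open set. Then $\EE_O$ is open; put
$\kappa=\Capa_{r,p}(\EE_O)$. Choose nonzero continuous functions
$\eta_1,\eta_2,\ldots\ge0$ on $G$ such that, for each nonempty open $E$, those
supported in $E$ are $L^q$-dense among the nonnegative functions vanishing off
$E$. By Lemma~\ref{lem dual}, $\kappa^{1/p}$ is the supremum of the ratios
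$\int\eta_i/\|U_r\eta_i\|_q$ over those $i$ for which $\eta_i$ is supported in
$\EE_O$ (and is zero if there are none). By compactness of the support, this
condition on $i$ defines an open set of paths $B$. In particular $\kappa$ is
measurable.

To prove~(\ref{eq lower}) for $O$, let $h\in L^q$ be nonnegative and vanish
off $O$. Then $Rh(B,\cdot)$ vanishes off $\EE_O$. By Lemma~\ref{lem dual} on
$G$ and H\"older's inequality,
$$\int h=\E\int_GRh\,dV\le\E\big[\kappa^{1/p}\|U_rRh\|_{L^q(G)}\big]
\le(\E\kappa)^{1/p}\|U_rRh\|_q .$$
Lemmas~\ref{lem wolff} and~\ref{lem transfer} give
$\|U_rRh\|_q\lesssim\|U_rh\|_q$. Taking the supremum over $h$ yields
$C_{r,p}(O)\lesssim\E\kappa$.

To prove~(\ref{eq upper}) for $O$, define $\eta(B,\cdot)$ as follows. If
$\kappa=0$, let it be zero. Otherwise take the first $\eta_i$ supported in
$\EE_O$ whose ratio is at least $\kappa^{1/p}/2$, and multiply it by a
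constant so that $\|U_r\eta(B,\cdot)\|_{L^q(G)}^q=\kappa$. Then
$\int_G\eta\,dV\ge\kappa/2$. Let $\eta^{(N)}$ equal $\eta$ for those $B$ with
$\max_G\eta\le N$, and zero for other $B$. The function $h=R^*\eta^{(N)}$ is
bounded and nonnegative. It vanishes a.e.\ off $O$, since
$\la h,\mathbf 1_{O^c}\ra=\la\eta^{(N)},R\mathbf 1_{O^c}\ra=0$. By
Lemmas~\ref{lem dual}, \ref{lem wolff} and~\ref{lem transfer},
\begin{align*}
\E\int_G\eta^{(N)}\,dV=\int h&\le C_{r,p}(O)^{1/p}\|U_rh\|_q\\
&\lesssim C_{r,p}(O)^{1/p}\|U_r\eta^{(N)}\|_q
\le C_{r,p}(O)^{1/p}(\E\kappa)^{1/q}.
\end{align*}
As $N\to\infty$ the left side tends to a limit that is at least $\E\kappa/2$.
Since $\E\kappa$ is finite, $\E\kappa\lesssim C_{r,p}(O)$.

It remains to pass to analytic sets. For arbitrary $A\subseteq W^k$ let
$\hat A=\bigcup_{\omega\in O(k)}\omega A$, so that $\EE_A=\EE_{\hat A}$.
Define
$$I(A)=\E^*\Capa_{r,p}(\EE_A),\qquad I'(A)=C_{r,p}(\hat A),$$
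where $\E^*$ is outer expectation. We have proved the required inequalities
between $I$ and $I'$ on open sets. By Fact~(A) they extend to compact sets and
then to analytic sets, once we know that $I$ and $I'$ are Choquet capacities.

Continuity along increasing sequences follows from Fact~(A) and monotone
convergence for outer expectations. Now let $A$ be compact. If $O$ is an open
set containing $\hat A$, then $\bigcap_\omega\omega O$ is an invariant open
set between $A$ and $O$, because $O(k)$ is compact. This settles $I'$. For
$I$, let $O_n$ be the open $1/n$-neighborhood of $A$, and fix $B$. If
$E\supseteq\EE_A$ is open, the paths $F\tp B$, for $F$ a frame of a plane
outside $E$, form a compact set disjoint from $A$. Hence
$\EE_{O_n}\subseteq E$ for large $n$. So $\Capa_{r,p}(\EE_{O_n})$ decreases to
$\Capa_{r,p}(\EE_A)$. The limit is therefore measurable, and
$I(O_n)\to I(A)$ by bounded convergence.

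Finally, an analytic set $A$ contains a $\sigma$-compact set $A_0$ with
$I(A_0)=I(A)$. The variable $\Capa_{r,p}(\EE_{A_0})$ is measurable, is at most
$\Capa_{r,p}(\EE_A)$, and has the same outer expectation. The two are
therefore equal almost surely, which proves the measurability assertion. \Cox

\section{Semigroup methods}

Put $\vartheta=2/\max(p,q)$. By the Riesz--Thorin theorem, an operator of norm
$\lesssim1$ on $L^1$ and $L^\infty$, and of norm $\lesssim\delta$ on $L^2$,
has norm $\lesssim\delta^\vartheta$ on $L^q$.

In $\R^n$, Lemma~\ref{lem wolff} is a form of Wolff's inequality~\cite{HW}.
The proof below combines Rota's martingale representation of a symmetric
Markov semigroup~\cite{Ro} with Garsia's lemma on increasing
processes~\cite{Ga}. It uses no geometry.

\medskip
\noindent{\sc Proof of Lemma}~\ref{lem wolff}: We first bound $[h]$. Let
$0<\epsilon<1$, and let $g_j$ be the average of $S_th$ over
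$t_j\le t\le(1+\epsilon)t_j$. These intervals are disjoint and $h\ge0$, so
$\epsilon\sum a_jg_j\lesssim U_rh$ pointwise. The terms being nonnegative,
$$\Big(\sum_ja_j^q\|g_j\|_q^q\Big)^{1/q}\le\Big\|\sum_ja_jg_j\Big\|_q
\lesssim\epsilon^{-1}\|U_rh\|_q .$$
For $0\le u\le\epsilon t_j$, the operator $S_{t_{j+1}}(1-S_u)$ has norm at
most $2$ on $L^1$ and $L^\infty$. On $L^2$ its norm is at most
$\sup_{\lambda\ge0}\lambda u\,e^{-\lambda t_{j+1}}\le\epsilon$. Applying it to
$S_{t_{j+1}}h$ and averaging over $u$ gives
$$\|S_{t_j}h-g_j\|_q\lesssim\epsilon^\vartheta\|S_{t_{j+1}}h\|_q .$$
Therefore $[h]\lesssim\epsilon^{-1}\|U_rh\|_q+\epsilon^\vartheta[h]$, with a
constant independent of $\epsilon$. Since $[h]$ is finite, a small enough
$\epsilon$ gives $[h]\lesssim\|U_rh\|_q$.

For the other direction, let $(\xi_t)$ be the stationary Markov process with
semigroup $S_t$, and fix $\tau\in[1,2]$. The $\sigma$-fields
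$\mathcal F_j=\sigma(\xi_t:t\ge\tau t_j)$ increase with $j$. By reversibility,
$$M_j:=(S_{\tau t_j}h)(\xi_{\tau t_j})=\E[h(\xi_0)\mid\mathcal F_j].$$
So $(M_j)$ is a nonnegative martingale, and $\|M_j\|_q\le\|S_{t_j}h\|_q$. Let
$\Sigma_j=\sum_{i\le j}a_iM_i$, with $\Sigma_{-1}=0$, and note that
$\Sigma_\infty\in L^q$. We have
$$\Sigma_\infty^q\le q\sum_i\Sigma_i^{q-1}a_iM_i
=q\sum_j\big(\Sigma_j^{q-1}-\Sigma_{j-1}^{q-1}\big)\sum_{i\ge j}a_iM_i .$$
Given $\mathcal F_j$, the inner sum has conditional mean
$(1-2^{-r/2})^{-1}a_jM_j$. Hence
$\E\,\Sigma_\infty^q\lesssim\E[\Sigma_\infty^{q-1}\sup_ja_jM_j]$, and by
H\"older's inequality,
$$\|\Sigma_\infty\|_q\lesssim\big\|\sup_ja_jM_j\big\|_q\le[h].$$
Also $\E[M_j\mid\xi_0]=(S_{2\tau t_j}h)(\xi_0)$, so conditioning on $\xi_0$
gives
\begin{equation}\label{eq tau}
\Big\|\sum_ja_jS_{2\tau t_j}h\Big\|_q\lesssim[h].
\end{equation}
The part of the integral defining $U_rh$ with $t\le4$ is at most a constant
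times $\int_1^2\sum_ja_jS_{2\tau t_j}h\,d\tau$, and is controlled
by~(\ref{eq tau}). The rest has norm $\lesssim\|S_1h\|_q\le[h]$. \Cox

\noindent{\sc Proof of Lemma}~\ref{lem transfer}: Let $P$ be either $R$ or
$R^*$. Let $S_t$ be the semigroup on its domain and $S'_t$ the semigroup on
its target. Fix an integer $m\ge d$ with $m\vartheta>r/2$. Define $\Phi_0$ by
substituting $S_1$ for $x$ in the first of the polynomials
$$\frac{1-(1-x)^m}{x},\qquad(1-x)^m\,\frac{(1+x)^m-1}{x},$$
and define $\Phi_j$, for $j\ge1$, by substituting $S_{t_j}$ in the second.
These operators are uniformly bounded on $L^1$ and $L^\infty$. Since
$S_{t_{j-1}}=S_{t_j}^2$, the sum $\sum_{j\le J}\Phi_jS_{t_j}$ telescopes to
$1-(1-S_{t_J})^m$. By strong continuity,
\begin{equation}\label{eq resolution}
h=\sum_{j\ge0}\Phi_jS_{t_j}h\quad\mbox{in }L^q .
\end{equation}
At the spectral value $\lambda\ge0$, where $S_t$ acts as $e^{-t\lambda}$,
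\begin{equation}\label{eq symbol}
|\Phi_j(\lambda)|\lesssim\min(1,t_j\lambda)^m,\qquad j\ge1 .
\end{equation}

We claim that for $j>i\ge0$,
\begin{equation}\label{eq offdiag}
\|S'_{t_i}P\,\Phi_j\|_{L^2\to L^2}\lesssim2^{-(j-i)b},\qquad
b=\begin{cases}(d-k)/4&\mbox{if }P=R,\\ m&\mbox{if }P=R^*.\end{cases}
\end{equation}
Let $f$ be a unit vector in the $n$th chaos. By Lemma~\ref{lem decay}
and~(\ref{eq symbol}), and since $H_{2t_i}\le H_{t_i}$ as operators on $L^2$,
$$\|H_{t_i}R\,\Phi_jf\|_2^2\lesssim(1+t_in)^{-(d-k)/2}\min(1,t_jn)^{2m}
\le(t_j/t_i)^{(d-k)/2}.$$
This proves the claim for $R$. For $R^*$ we estimate the adjoint operator. By
(\ref{eq symbol}) and Lemma~\ref{lem smooth},
$$\|\Phi_jR\,T_{t_i}f\|_2\lesssim t_j^m\,e^{-nt_i}\|\Delta^mRf\|_2
\lesssim(t_jn)^me^{-nt_i}\lesssim(t_j/t_i)^m .$$

Interpolating~(\ref{eq offdiag}), and using the trivial bound when $j\le i$,
we get from~(\ref{eq resolution})
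$$a_i\|S'_{t_i}Ph\|_q\lesssim\sum_{j\ge0}
2^{(j-i)r/2}\min\big(1,2^{-(j-i)b\vartheta}\big)\,a_j\|S_{t_j}h\|_q .$$
The coefficient depends only on $j-i$, and is summable over the integers when
$b\vartheta>r/2$. Young's inequality then gives $[Ph]\lesssim[h]$. For $R^*$
the condition holds by the choice of $m$. For $R$ it reads $r\max(p,q)<d-k$.
\Cox

\section{Geometric estimates on the Grassmannian}

We write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. Let $V_0$ be the
span of the first $k$ coordinate vectors. For a real $(d-k)\times k$ matrix
$Z$ put
$$V_Z=\exp\begin{pmatrix}0&-Z\tp\\ Z&0\end{pmatrix}V_0 .$$
The upper left $k\times k$ block of this exponential is
$$c(Z)=\cos\sqrt{Z\tp Z}=\sum_{j\ge0}\frac{(-Z\tp Z)^j}{(2j)!}\,.$$
The map $Z\mapsto V_Z$ is the Riemannian exponential map at $V_0$. It sends
the set $\mathcal Z$ of matrices of operator norm at most $\pi/2$ onto $G$.
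For $Z\in\mathcal Z$, the singular values of $Z$ are the principal angles
between $V_0$ and $V_Z$, and the distance between the two planes is $|Z|$; see
\cite{Wo}.

Averaging over $O(k)$ preserves each chaos and does not increase the norm. So
in both remaining lemmas we may assume that $f=\bar f$ and $\|f\|_2=1$. The
case $n=0$ is trivial, so let $n\ge1$. Define
$$\phi(V)=\E\big[Rf(B,V_0)\,Rf(B,V)\big].$$
The law of $B$ and the heat kernel are both rotation invariant, and hence
\begin{equation}\label{eq heat}
\la H_sRf,Rf\ra=H_s\phi(V_0).
\end{equation}

Let $\mathcal H$ be the Cameron--Martin space of $W$. The $n$th chaos of $W^k$
is isometric to the space of symmetric tensors in
$(\R^k\otimes\mathcal H)^{\otimes n}$. If $f$ corresponds to $u$, then
$f(F\tp B)$ corresponds to $(F\otimes1)^{\otimes n}u$
(see~\cite[Chapter~4]{Ja}). Expand $u$ in an orthonormal basis of
$\mathcal H^{\otimes n}$. The coefficients $u_i\in(\R^k)^{\otimes n}$ satisfy
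$\sum|u_i|^2=1$, and
$$\E\big[f(F_1\tp B)f(F_2\tp B)\big]
=\sum_i\big\la u_i,(F_1\tp F_2)^{\otimes n}u_i\big\ra .$$
This is a polynomial in the two frames. So $\phi$ is smooth on $G$, and
\begin{equation}\label{eq phi}
\phi(V_Z)=\sum_i\la u_i,c(Z)^{\otimes n}u_i\ra .
\end{equation}

\noindent{\sc Proof of Lemma}~\ref{lem smooth}: By~(\ref{eq heat}), the
function $s\mapsto H_s\phi(V_0)$ is the Laplace transform of the spectral
measure of $-\Delta$ at the vector $Rf$. Differentiating $2m$ times and
letting $s\downarrow0$ gives
$$\|\Delta^mRf\|_2^2=\Delta^{2m}\phi(V_0).$$
The right side of~(\ref{eq phi}) extends to an entire function of the entries
of $Z$. For complex $Z$ with $|Z|\le n^{-1/2}$, the operator norm of $c(Z)$ is
at most $\cosh(n^{-1/2})\le e^{1/(2n)}$, so this function has modulus at most
$e^{1/2}$. By Cauchy's estimates, its derivatives of order $l\le4m$ at $Z=0$
are $\lesssim n^{l/2}$. Since $Z$ is a chart near $V_0$, the number
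$\Delta^{2m}\phi(V_0)$ is a fixed linear combination of these derivatives. It
is therefore $\lesssim n^{2m}$. \Cox

The operator norm of $c(Z)$ is too crude for Lemma~\ref{lem decay}. Two planes
in $\R^3$ always share a line, so in that case the norm is always $1$. The
decay comes from averaging over the shared line, and the matrices being
averaged do not commute. The following identity, based on the Gaussian
integral representation of Fock space~\cite{Ba}, replaces them by scalars.

\begin{lem}\label{lem tensor}
For each unit vector $v\in(\R^k)^{\otimes n}$ there is a probability measure
$\nu_v$ on complex $k\times k$ matrices $w$ such that, for every real
symmetric positive semidefinite $k\times k$ matrix $Q$,
$$\big\la v,((1+Q)^{-1})^{\otimes n}v\big\ra
=\det(1+Q)^k\int e^{-\tr(wQw^*)}\,\nu_v(dw).$$
Under $\nu_v$, the variable $|w|^2$ has the Gamma distribution with parameter
$n+k^2$.
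\end{lem}

\noindent{\sc Proof:} Let $w$ have density $\pi^{-k^2}e^{-|w|^2}$. The
operator $J=\E\,(w^*w)^{\otimes n}$ on $(\mathbb C^k)^{\otimes n}$ is positive
definite. Right multiplication by a unitary matrix preserves the law of $w$.
So $J$ commutes with $(e^{izL})^{\otimes n}$ for Hermitian $L$ and real $z$,
and by analyticity for complex $z$ as well. In particular it commutes with
$M^{\otimes n}$, where $M=(1+Q)^{-1/2}$. With $v'=J^{-1/2}v$ we obtain
$$|M^{\otimes n}v|^2=|J^{1/2}M^{\otimes n}v'|^2
=\pi^{-k^2}\int|(wM)^{\otimes n}v'|^2e^{-|w|^2}\,dw .$$
The map $w\mapsto wM$ has real Jacobian $(\det M)^{2k}$, and
$|wM^{-1}|^2=|w|^2+\tr(wQw^*)$. Changing variables gives the identity with
$$\nu_v(dw)=\pi^{-k^2}\,|w^{\otimes n}v'|^2\,e^{-|w|^2}\,dw .$$
The case $Q=0$ shows that $\nu_v$ has mass one. The factor
$|w^{\otimes n}v'|^2$ is homogeneous of degree $2n$ on a space of real
dimension $2k^2$, which gives the law of $|w|^2$. \Cox

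\noindent{\sc Proof of Lemma}~\ref{lem decay}: Let $Z\in\mathcal Z$ and
$Q=Z\tp Z/2$. The matrices $c(Z)$ and $(1+Q)^{-1}$ are diagonal in the same
orthonormal basis, and $0\le\cos\theta\le(1+\theta^2/2)^{-1}$ for
$0\le\theta\le\pi/2$. Hence
$$0\le c(Z)^{\otimes n}\le((1+Q)^{-1})^{\otimes n}.$$
Also $\det(1+Q)\lesssim1$. Let $\nu=\sum|u_i|^2\nu_{u_i/|u_i|}$, the sum being
over the nonzero $u_i$. Let $z_1,\dots,z_{d-k}\in\R^k$ be the columns of
$Z\tp$. By~(\ref{eq phi}) and Lemma~\ref{lem tensor},
\begin{equation}\label{eq scalar}
0\le\phi(V_Z)\lesssim\int\prod_{l=1}^{d-k}e^{-|wz_l|^2/2}\,\nu(dw).
\end{equation}

Since $G$ is compact, there is a $c_0>0$ such that, for $s\le1$, the heat
kernel between points at distance $\rho$ is $\lesssim s^{-D/2}e^{-c_0\rho^2/s}$.
The map $Z\mapsto V_Z$ has bounded Jacobian on $\mathcal Z$. We
insert~(\ref{eq scalar}) and then extend the integration to all matrices $Z$.
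Since $D=k(d-k)$, the result is
$$H_s\phi(V_0)\lesssim\int\Big(s^{-k/2}\int_{\R^k}
e^{-c_0|z|^2/s-|wz|^2/2}\,dz\Big)^{d-k}\nu(dw).$$
On real vectors, $|wz|^2$ is the quadratic form of the matrix
$\mathrm{Re}(w^*w)$, which is positive semidefinite with trace $|w|^2$. The
expression in parentheses is therefore a constant times
$$\det\Big(1+\frac{s}{2c_0}\,\mathrm{Re}(w^*w)\Big)^{-1/2}
\le\Big(1+\frac{s|w|^2}{2c_0}\Big)^{-1/2}.$$
Finally, the Gamma law and Markov's inequality give
$$\nu(|w|^2<n/2)\le e^{n/2}\int e^{-|w|^2}\,\nu(dw)\le(\sqrt e/2)^n .$$
Thus
$$H_s\phi(V_0)\lesssim(1+sn)^{-(d-k)/2}+(\sqrt e/2)^n
\lesssim(1+sn)^{-(d-k)/2},$$
because $s\le1$. In view of~(\ref{eq heat}) this proves the lemma, and
completes the proof of Theorem~\ref{th main}. \Cox

\end{document}
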